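\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Outage Capacity Achieving Covariance Matrix for Rician MIMO Channels: Exact Convexity for Large Arrays}
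\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a slow fading MIMO channel, the input covariance matrix is chosen to maximize a quantile of the mutual information. Unlike its ergodic counterpart, this problem is not convex in general. We show that it is convex as soon as the numbers of transmit and receive antennas are large enough and of the same order. The result concerns the true quantile at finite size, not an approximation of it. For doubly correlated Rician channels with $t$ transmit antennas, the $\eps$-outage rate is strictly concave on the covariance matrices of bounded norm whenever $e^{-\Lambda t^2}\le\eps\le1-e^{-\sqrt t}$, where $\Lambda$ is any fixed constant. Its maximizer over all covariance matrices is unique and has bounded norm. The same conclusions hold for any well-conditioned Gaussian correlation if $\eps\ge e^{-ct}$. We also prove that, for $\eps\le1/2$, the waterfilling matrix designed for the ergodic capacity achieves the outage capacity up to $O(\log(1/\eps)/t)$ nats.
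\end{abstract}

\section{Introduction}

Telatar \cite{Tel} posed two problems about a multiple antenna transmitter that knows only the statistics of the channel. Under fast fading, the input covariance matrix must maximize the mean of the mutual information. Under slow fading, it must maximize a quantile of the mutual information, called the outage rate.

The first problem is concave, and it is well understood for large arrays. For Rician channels with two-sided correlation, Dumont, Hachem, Lasaulce, Loubaton and Najim \cite{DHLLN} gave an approximation of the mean with error $O(1/t)$. They proved that it is strictly concave, and that its maximizer is a waterfilling matrix which loses $O(1/t)$ nats. Approximations of the mean are now available for general Gaussian correlations \cite{Zhu}.

Much less is known about the second problem, because a quantile of concave functions need not be concave. For i.i.d.\ Rayleigh fading, Telatar conjectured that the power should be shared equally among a subset of the antennas. This is true with one receive antenna \cite{AHT} and false for a $2\times2$ channel \cite{LYG}. Other results concern one receive antenna or limiting signal-to-noise ratios (SNR) \cite{JB,Yang}, monotonicity for uncorrelated Rician channels \cite{HKL}, or large multi-keyhole channels \cite{LL}. For large arrays the mutual information is approximately Gaussian \cite{MSS,Tar,HKNS}, and its large deviations were computed in the i.i.d.\ case in \cite{KMMC}. These approximations do not control the second derivatives of the outage rate with respect to the covariance matrix. We know of no published result showing that the outage problem of a correlated Rician MIMO channel is convex, or that its solution is unique.

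In this paper we prove both properties under the hypotheses of \cite{DHLLN}. The range of outage probabilities extends down to $e^{-\Lambda t^2}$, so it includes rates equal to a fixed fraction of the ergodic capacity. At such rates no limiting description of the channel conditioned on outage is used. We show instead that Gaussian isoperimetry forces the boundary of the outage event to have large positive Gaussian mean curvature, except on a negligible part. This sign is what concavity requires.

The tools are classical. The formula for the second derivative of a quantile is of the type used for the value at risk in \cite{GLS}. We combine it with integration by parts for densities \cite{Nua}, a nonlinear Gaussian change of variables \cite{Ram}, and the isoperimetric inequality \cite{Bor}.

Section \ref{sec:model} states the problem. Section \ref{sec:level} studies the channel conditioned on the value of the mutual information. Section \ref{sec:conc} proves the concavity and compares the outage and ergodic designs. Section \ref{sec:algo} discusses the computation of the optimum. Some estimates are postponed to the appendices.

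\section{Problem statement}\label{sec:model}

\subsection{General notations}

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, $|\cdot|$ for the Euclidean norm, and $\Phi$ for the standard normal distribution function. The letters $c$ and $K$ denote positive constants whose values may change from line to line. They depend only on the parameters $\kappa,\Lambda,L$ introduced below. All estimates hold for $t$ larger than a threshold depending on these parameters.

We use the following consequences of Gaussian isoperimetry \cite{Bor}. If $g$ is a $K$-Lipschitz function of a standard Gaussian vector, then $R\mapsto\Phi^{-1}(\PP(g<R))-R/K$ is nondecreasing, and $\PP(|g-\EE g|>a)\le2e^{-a^2/2K^2}$.

\subsection{Channel model}

The link has $t$ transmit antennas, $r$ receive antennas and white noise of unit variance. The $r\times t$ channel matrix is $\bH=\bB+\mathbf X$, where $\bB$ is deterministic and $\mathbf X$ is centered, circular and Gaussian. We fix $\kappa\ge1$ and always make the following assumption.

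\begin{ass}\label{a1}
We have $\kappa^{-1}\le r/t\le\kappa$ and $\|\bB\|\le\kappa$. The covariance matrix of the $rt$ entries of $\mathbf X$ has its eigenvalues in $[\kappa^{-2}/t,\kappa^2/t]$.
\end{ass}

For the smallest outage probabilities we also assume a Kronecker structure.

\begin{ass}\label{a2}
$\mathbf X=t^{-1/2}\bC^{1/2}\bW\tilde\bC^{1/2}$, where $\bW$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and the eigenvalues of $\bC$ and $\tilde\bC$ lie in $[\kappa^{-1},\kappa]$.
\end{ass}

This is the model of \cite{DHLLN}, with the Rician factor and the noise level absorbed into $\bB$ and $\bC$. The rank of $\bB$ is arbitrary.

\subsection{Maximum outage rate}

Let $\cC_1$ be the set of nonnegative Hermitian $t\times t$ matrices of trace $t$, and let $\cC_1^L=\{\bQ\in\cC_1:\|\bQ\|\le L\}$. Put
\[
\cI(\bQ)=\log\det(\bI+\bH\bQ\bH^H),\qquad I(\bQ)=\EE\,\cI(\bQ),\qquad F(\bQ,R)=\PP(\cI(\bQ)<R).
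\]
The function $F$ is continuous, and strictly increasing in $R>0$. The outage rate $R_\eps(\bQ)$ is defined by $F(\bQ,R_\eps(\bQ))=\eps$, and the outage capacity is $C_\eps=\max_{\cC_1}R_\eps$.

\begin{remark}\label{rem:miso}
The outage rate of a small array is not concave, however small $\eps$ is. Take $r=1$, $t=2$, $\bH=\bW/\sqrt2$ and $\bQ=2\,\mathrm{diag}(1-u,u)$. Then
\[
\PP(\bH\bQ\bH^H>y)=\frac{(1-u)e^{-y/(1-u)}-ue^{-y/u}}{1-2u}.
\]
With $a=-\log(1-\eps)$, the $\eps$-quantile of $\bH\bQ\bH^H$ is $a+(1-a)u+u^2/2+o(u^2)$ as $u\downarrow0$. The coefficient of $u^2$ in $R_\eps$ is therefore $a(3-a)/(2(1+a)^2)$, which is positive for every $\eps<1-e^{-3}$.
\end{remark}

Fix $\Lambda\ge1$, and let $c_*=c_*(\kappa)\le1$ be the constant of Lemma \ref{lem:typ} below. We call $\eps$ \emph{admissible} if $\eps\le1-e^{-\sqrt t}$ and either
\begin{itemize}
\item $\eps\ge e^{-c_*t}$, or
\item Assumption \ref{a2} holds and $\eps\ge e^{-\Lambda t^2}$.
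\end{itemize}
We write $\eps_*=\min(\eps,1-\eps)$, $\ell=\log(1/\eps_*)$ and $z=\Phi^{-1}(\eps)$.

\subsection{Summary of the main results}

The following statements hold for $t$ large enough, simultaneously for all admissible $\eps$.
\begin{enumerate}
\item The function $R_\eps$ is strictly concave on $\cC_1^L$. It has a unique maximizer $\bQ_\eps$ over the whole of $\cC_1$, and $\|\bQ_\eps\|$ is bounded by a constant. The norm constraint is thus redundant for large $L$, and $C_\eps$ is the value of a convex program (Theorem \ref{th:main}).
\item A matrix of bounded norm that achieves the ergodic capacity up to $O(1/t)$ achieves $C_\eps$ up to $O(\ell/t)$. This applies to the waterfilling matrix of \cite{DHLLN} (Theorem \ref{th:erg}).
\item If $\eps_*\ge e^{-\sqrt t}$, projected gradient ascent converges to $\bQ_\eps$ at a geometric rate independent of $t$ (Proposition \ref{prop:algo}).
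\end{enumerate}

\section{Behavior of the channel on a level set of the mutual information}\label{sec:level}

\subsection{Preliminary estimates}

Write $\mathbf X=\mathcal Ax$, where $x$ is a standard Gaussian vector of $\mathbb R^{2rt}$ with density $\gamma$. The real linear map $\mathcal A$ has its singular values in $[c/\sqrt t,K/\sqrt t]$. Gradients and Hessians refer to $x$, and $\cL=\Delta-x\cdot\nabla$.

Let $\bD$ be Hermitian with $\Tr\,\bD=0$ and $\|\bD\|_F=1$. A prime denotes the derivative along $\bQ+u\bD$, taken on one side at the boundary of $\cC_1$. Set
\[
\bG=(\bI+\bH\bQ\bH^H)^{-1},\qquad \bM=\bH^H\bG\bH,\qquad U=\|\bH\bD\bH^H\|_F .
\]
Then $\cI'=\Tr(\bD\bM)$ and $-\cI''=\|\bG^{1/2}\bH\bD\bH^H\bG^{1/2}\|_F^2$. On $\cC_1^L$ this gives
\begin{equation}\label{eq:curv}
\frac{U^2}{(1+L\|\bH\|^2)^2}\le-\cI''\le\|\bH\|^4 .
\end{equation}
The next three lemmas are proved in Appendix \ref{app:pre}.

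\begin{lemma}\label{lem:der}
(i) For $\bQ\in\cC_1$ we have $|\nabla\cI|\le K$. For $\eta>0$, on the set $\{\cI\ge\eta t/2\}$,
\[
\Tr(\bQ\bM)\ge\frac{ct}{1+|x|/t},\qquad|\nabla\cI|\ge\frac c{(1+|x|/t)^2}.
\]
The constants in (i) depend only on $\kappa$ and $\eta$.

(ii) For $\bQ\in\cC_1^L$ we have $\|\nabla^2\cI\|\le K/t$, hence $\|\nabla^2\cI\|_F\le K$, and $|\nabla\cI'|\le K(1+\|\bH\|)^2/\sqrt t$. Adding a rank one matrix $\bE$ to $\bH$ changes $\cI$ by at most $K\|\bE\|$.
\end{lemma}

\begin{lemma}\label{lem:rate}
There is $\eta=\eta(\kappa,\Lambda,L)>0$ such that $R_\eps(\bQ)\ge\eta t$ for all $\bQ\in\cC_1^L$ and $\eps\ge e^{-\Lambda t^2}$.
\end{lemma}

\begin{lemma}\label{lem:typ}
There are $K_0,c_0,c_*>0$, depending only on $\kappa$, such that $\PP(\|\bH\|>K_0)+\PP(U<c_0)\le e^{-2c_*t}$.
\end{lemma}

Lemma \ref{lem:typ} and (\ref{eq:curv}) show that the ergodic mutual information is strongly concave:
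\begin{equation}\label{eq:erg}
-I''\ge c\quad\text{on }\cC_1^L .
\end{equation}

\subsection{Integration on a level set}

In this subsection $\bQ$ is any element of $\cC_1$ such that $R=R_\eps(\bQ)\ge\eta t$, and $\eps$ is admissible. The constants depend only on $\kappa,\Lambda,\eta$.

A locally Lipschitz function $\phi$ is called \emph{tame} if $|\phi|+|\nabla\phi|\le(t+|x|)^K$ on $\{\cI\ge\eta t/2\}$. The derivatives of $\cI$ of any fixed order, in $x$ or along $\bD$, are tame. So is $1/|\nabla\cI|$, by Lemma \ref{lem:der}. Define
\[
\langle\phi\rangle=\int_{\{\cI=R\}}\frac{\phi\,\gamma}{|\nabla\cI|}\,dS,\qquad f=\langle1\rangle,\qquad\overline\EE\phi=\frac{\langle\phi\rangle}f .
\]
By the coarea formula, $f$ is the density of $\cI$ at $R$, and $\overline\EE$ is the expectation conditional on $\cI=R$. Since $\cI$ is $K$-Lipschitz, isoperimetry gives
\begin{equation}\label{eq:iso}
f\ge c\,\Phi'(z)\ge c\,\eps_*,\qquad F(\bQ,R-a)\le\Phi(z-ca)\quad(a\ge0).
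\end{equation}

With $\nu=\nabla\cI/|\nabla\cI|$, introduce
\begin{equation}\label{eq:D}
A=\cL\cI-2\nabla^2\cI(\nu,\nu),\qquad
\cD\phi=\frac1\gamma\,\mathrm{div}\Big(\frac{\gamma\,\phi\,\nabla\cI}{|\nabla\cI|^2}\Big)=\frac{A\phi+\nabla\phi\cdot\nabla\cI}{|\nabla\cI|^2}.
\end{equation}
Up to a Hessian term, $A/|\nabla\cI|$ is the Gaussian mean curvature of the level set. The divergence theorem on the slab $\Sigma=\{R-1<\cI<R\}$ gives, for tame $\phi$,
\begin{equation}\label{eq:slab}
\langle\phi\rangle=\EE\big[\phi+(\cI-R+1)\cD\phi\,;\Sigma\big]\le\EE\big[|\phi|+|\cD\phi|\,;\Sigma\big].
\end{equation}

If $\phi$ is smooth with tame derivatives, then
\[
\partial_R\langle\phi\rangle=\langle\cD\phi\rangle,\qquad F'=-\langle\cI'\rangle,\qquad\langle\phi\rangle'=\langle\phi'\rangle-\partial_R\langle\phi\,\cI'\rangle,
\]
where $R$ is held fixed in the last two identities. Indeed, these identities hold in the sense of distributions, as one sees by integrating against a test function of $R$. Their right-hand sides are continuous by (\ref{eq:slab}) and dominated convergence. In particular $F$ is twice continuously differentiable.

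Differentiating the identity $F(\bQ+u\bD,R_\eps(\bQ+u\bD))=\eps$ twice now yields
\begin{equation}\label{eq:second}
R_\eps'=\overline\EE\,\cI'=:m,\qquad-R_\eps''=\overline\EE\big[-\cI''+\cD(J^2)\big],\qquad J=\cI'-m .
\end{equation}
For the second formula, note that
\[
-fR_\eps''=F''+2m\,\partial_RF'+m^2\partial_R^2F=-\langle\cI''\rangle+\partial_R\langle(\cI'-m)^2\rangle,
\]
with $m$ held fixed in the last derivative.

Choose $K_1$ so that $\EE[(t+|x|)^k;|x|>K_1t]\le e^{-2\Lambda t^2}$ for each fixed $k$ and large $t$. Put $\Sigma_0=\Sigma\cap\{|x|\le K_1t\}$. We call an event $S$ \emph{negligible} if, for each tame $\phi$, we have $\overline\EE[|\phi|;S]\le t^{-10}$ for large $t$.

\begin{lemma}\label{lem:neg}
Let $\theta$ be tame and let $a\ge1/t$.
\begin{itemize}
\item[(i)] If $\PP(\Sigma_0,\theta>a)\le\eps_*e^{-c\sqrt t}$, then $\{\theta>2a\}$ is negligible.
\item[(ii)] If $\PP(\Sigma_0,\theta<2a)\le\eps_*e^{-c\sqrt t}$, then $\{\theta<a\}$ is negligible.
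\end{itemize}
In particular, $\{|x|>2K_1t\}$ is negligible.
\end{lemma}
\begin{IEEEproof}
For (i), apply (\ref{eq:slab}) to $|\phi|\min(1,(\theta/a-1)_+)$. The integrand is at most $(t+|x|)^K$, and it vanishes almost everywhere on $\{\theta\le a\}$. Hence
\[
\langle|\phi|1_{\theta>2a}\rangle\le t^K\eps_*e^{-c\sqrt t}+e^{-2\Lambda t^2}.
\]
Divide by $f\ge c\eps_*\ge ce^{-\Lambda t^2}$. For (ii), use the cutoff $\min(1,(2-\theta/a)_+)$.
\end{IEEEproof}

\subsection{The mean curvature of the level set}

In the rest of this section $\bQ\in\cC_1^L$. By Lemma \ref{lem:rate}, the preceding subsection applies.

\begin{lemma}\label{lem:move}
Let $T_u(x)=x-u\nabla\cI(x)$ with $|u|\le c_1t$, where $c_1$ is a small constant. For every Borel set $S$,
\begin{equation}\label{eq:move}
\EE[e^{-u\cL\cI};S]\le e^{Ku^2}\,\PP(T_u(S)).
\end{equation}
If $u\ge0$, then $\cI(T_ux)\le\cI(x)-u|\nabla\cI(x)|^2/2$.
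\end{lemma}
\begin{IEEEproof}
Choose $c_1$ so that $|u|\,\|\nabla^2\cI\|\le1/2$ everywhere. Then $T_u$ is injective. Since $\log(1-y)\ge-y-y^2$ for $|y|\le1/2$, its Jacobian is at least $\exp(-u\Delta\cI-u^2\|\nabla^2\cI\|_F^2)$. Moreover,
\[
\gamma(T_ux)/\gamma(x)=\exp\big(u\,x\cdot\nabla\cI-u^2|\nabla\cI|^2/2\big).
\]
A change of variables and Lemma \ref{lem:der} give (\ref{eq:move}). The last assertion follows from Taylor's formula.
\end{IEEEproof}

\begin{proposition}\label{prop:mean}
The following facts hold.
\begin{itemize}
\item[(i)] $\PP(|\cL\cI|>a)\le2e^{-ca^2}$ for $0\le a\le ct$.
\item[(ii)] $F(\bQ,R+a)\le3e^{Kta}\eps$ for all $a\ge0$.
\item[(iii)] If $\eps\le e^{-\sqrt t}$, then $\{\cL\cI<c|z|\}$ is negligible for some $c>0$.
\end{itemize}
\end{proposition}
\begin{IEEEproof}
(i) Take for $S$ the whole space in (\ref{eq:move}), and apply Chernoff's bound with both signs of $u$.

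(ii) Let $S=\{R\le\cI<R+a,\ |x|\le K_1t\}$. By Lemma \ref{lem:der}, we have $|\nabla\cI|\ge c$ and $\cL\cI\le Kt$ on $S$. Choose $u=Ka$ so that $T_u(S)\subset\{\cI<R\}$. If $u\le c_1t$, then (\ref{eq:move}) gives $\PP(S)\le e^{Kta}\eps$. Since $\PP(|x|>K_1t)\le\eps$, the claim follows. If $u>c_1t$, the claimed bound exceeds $1$ for $K$ large, because $\eps\ge e^{-\Lambda t^2}$.

(iii) Here $z<0$ and $c\sqrt t\le z^2\le2\Lambda t^2$. For $0\le u\le c_1t$, the map $T_u$ sends $\Sigma_0$ into $\{\cI<R-cu\}$. By (\ref{eq:iso}), there is a constant $c_2$ such that
\[
\PP(T_u(\Sigma_0))\le\Phi(z-c_2u)\le\eps\,e^{-c_2u|z|}.
\]
Apply (\ref{eq:move}) to $S=\Sigma_0\cap\{\cL\cI<c_2|z|/2\}$. This gives
\[
\PP(S)\le\eps\exp\big(Ku^2-c_2u|z|/2\big).
\]
Take $u=c_3|z|$, with $c_3$ small enough that $u\le c_1t$ and $Kc_3\le c_2/4$. Then $\PP(S)\le\eps e^{-cz^2}$, and Lemma \ref{lem:neg} concludes.
\end{IEEEproof}

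\subsection{The conditioned channel is bounded and nondegenerate}

\begin{proposition}\label{prop:good}
There are constants $K_2\ge\max(K_0,\kappa)$ and $c>0$ such that $\{\|\bH\|>K_2\}$ and $\{U<c/\sqrt t\}$ are negligible. If $\eps\ge e^{-c_*t}$, then $\{U<c\}$ is negligible.
\end{proposition}

For $\eps\ge e^{-c_*t}$ this follows directly from Lemmas \ref{lem:typ} and \ref{lem:neg}. For smaller $\eps$, these events may be far more likely than the outage itself, and a separate argument is needed. It is given in Appendix \ref{app:good}, the only place where the proof of Theorem \ref{th:main} uses Assumption \ref{a2}.

The set $\{\|\bH\|\le K_2\}$ is convex in $x$, and $\cI'$ is $K/\sqrt t$-Lipschitz on it. Let $g$ be an extension of this restriction to $\mathbb R^{2rt}$ with the same Lipschitz constant. By Lemma \ref{lem:typ} and the polynomial growth of both functions, $|\EE g-I'|\le e^{-ct}$. The function $\theta=\sqrt t\,|g-\EE g|$ is $K$-Lipschitz, and
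\begin{equation}\label{eq:theta}
\PP(\theta>a)\le2e^{-ca^2}.
\end{equation}

\begin{proposition}\label{prop:grad}
On $\cC_1^L$ we have $|R_\eps'-I'|\le K\sqrt{\ell/t}$.
\end{proposition}
\begin{IEEEproof}
Let $\phi=(\theta-a)_+$. Almost everywhere on $\Sigma_0$,
\[
|\phi|+|\cD\phi|\le K(1+|\cL\cI|)(1+\theta)1_{\theta>a}.
\]
Gaussian integration by parts gives $\EE(\cL\cI)^2=\EE|\nabla\cI|^2+\EE\|\nabla^2\cI\|_F^2\le K$. By (\ref{eq:slab}), (\ref{eq:theta}) and the Cauchy--Schwarz inequality,
\[
\langle\phi\rangle\le Ke^{-ca^2}+e^{-2\Lambda t^2}.
\]
This is at most $f$ for $a=K\sqrt\ell$. Hence $\overline\EE\,\theta\le K\sqrt\ell$. Finally, $R_\eps'=\overline\EE\,\cI'$, and $\cI'=g$ outside a negligible event.
\end{IEEEproof}

\section{Strict concavity of $R_\eps(\bQ)$ and approximation of the outage capacity}\label{sec:conc}

\subsection{Strict concavity of $R_\eps(\bQ)$}

\begin{theorem}\label{th:main}
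There are $L_0\ge2$ and $\eta_0>0$, depending only on $\kappa$ and $\Lambda$, with the following property. For every $L\ge L_0$ there is $t_0(\kappa,\Lambda,L)$ such that, for all $t\ge t_0$ and all admissible $\eps$:
\begin{itemize}
\item[(i)] $R_\eps$ is strictly concave on $\cC_1^L$, with $-R_\eps''\ge c/t$. If $\eps_*\ge e^{-\sqrt t}$, then $c\le-R_\eps''\le K$.
\item[(ii)] $R_\eps$ has a unique maximizer $\bQ_\eps$ over $\cC_1$. It satisfies $\|\bQ_\eps\|\le L_0$ and $R_\eps(\bQ_\eps)\ge\eta_0t$. No other local maximizer over $\cC_1$ has a value as large as $\eta_0t$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
We evaluate (\ref{eq:second}) at $\bQ\in\cC_1^L$. Proposition \ref{prop:grad} gives $|m|\le K\sqrt t$, so the integrand is tame. Negligible events therefore contribute $O(t^{-10})$.

We first discard the negligible event $\{\|\bH\|>K_2\}$. On its complement $|x|\le Kt$, and Lemma \ref{lem:der} gives
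\begin{equation}\label{eq:good}
c\le|\nabla\cI|\le K,\qquad|\nabla J|\le K/\sqrt t,\qquad|A-\cL\cI|\le K/t .
\end{equation}
By (\ref{eq:D}),
\begin{equation}\label{eq:DJ}
\cD(J^2)=\frac{AJ^2+2J\,\nabla J\cdot\nabla\cI}{|\nabla\cI|^2}.
\end{equation}

\emph{First case: $\eps_*\ge e^{-\sqrt t}$.} By Proposition \ref{prop:mean}(i) and (\ref{eq:theta}), the events $\{|\cL\cI|>t^{0.3}\}$ and $\{\theta>t^{0.3}\}$ have probability at most $2e^{-ct^{0.6}}\le\eps_*e^{-\sqrt t}$. Lemma \ref{lem:neg} and Proposition \ref{prop:good} show that, outside a negligible event,
\[
|\cL\cI|\le2t^{0.3},\qquad\theta\le2t^{0.3},\qquad U\ge c .
\]
Proposition \ref{prop:grad} gives $|m-I'|\le Kt^{-1/4}$, so $|J|\le Kt^{-0.2}$ there. By (\ref{eq:good}) and (\ref{eq:DJ}), $|\cD(J^2)|\le Kt^{-0.1}$. By (\ref{eq:curv}), $c\le-\cI''\le K$. Hence $c\le-R_\eps''\le K$.

\emph{Second case: $\eps<e^{-\sqrt t}$.} By Propositions \ref{prop:mean}(iii) and \ref{prop:good}, outside a negligible event we have $A\ge c|z|$ and $-\cI''\ge c/t$. Since $A>0$, we may minimize the right-hand side of (\ref{eq:DJ}) over the value of $J$:
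\[
\cD(J^2)\ge-\frac{|\nabla J|^2}A\ge-\frac K{t|z|}.
\]
No bound on $J$ is needed in this step. As $|z|\ge ct^{1/4}$, we obtain
\[
-R_\eps''\ge\frac ct-\frac K{t|z|}-O(t^{-10})\ge\frac c{2t}.
\]
This proves (i) for every $L\ge1$.

For (ii), let $\eta_0$ be the constant of Lemma \ref{lem:rate} for $L=1$, so that $R_\eps(\bI)\ge\eta_0t$. A maximizer exists by continuity and compactness, and its value is at least $\eta_0t$.

Let $\bQ$ be any local maximizer over $\cC_1$ with $R_\eps(\bQ)\ge\eta_0t$, and let $\bv$ be a unit eigenvector for its largest eigenvalue. The direction $\bQ/t-\bv\bv^H$ is feasible. Since $\bQ^{1/2}\bM\bQ^{1/2}\le\bI$, the first formula in (\ref{eq:second}) gives
\[
\frac1t\,\overline\EE\,\Tr(\bQ\bM)\le\overline\EE\,\bv^H\bM\bv\le\frac1{\|\bQ\|}.
\]
By Lemma \ref{lem:der}(i) and the last assertion of Lemma \ref{lem:neg}, the left-hand side is at least a positive constant depending only on $\kappa$ and $\Lambda$. Both lemmas hold on all of $\cC_1$. This defines $L_0$. Thus $\bQ$ lies in $\cC_1^{L_0}$, where $R_\eps$ has at most one local maximizer by (i).
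\end{IEEEproof}

The theorem also solves the problem at a fixed rate $R$. The inequality $F(\bQ,R)\le\eps$ is equivalent to $R_\eps(\bQ)\ge R$. For admissible $\eps$, the outage constraint therefore defines a convex subset of $\cC_1^L$. If $\eps=\min_{\cC_1}F(\cdot,R)$ is admissible, then $\bQ_\eps$ is the only matrix attaining this minimum.

\begin{corollary}
Let $\mathbf V$ and $\mathbf V'$ be unitary matrices such that $\bH\mathbf V$ and $\mathbf V'\bH$ have the same law. Under the conditions of Theorem \ref{th:main}, $\bQ_\eps$ commutes with $\mathbf V$.
\end{corollary}
\begin{IEEEproof}
The matrix $\mathbf V\bQ_\eps\mathbf V^H$ is also a maximizer.
\end{IEEEproof}

\begin{remark}
Under Assumption \ref{a2}, $\bQ_\eps$ is thus a function of $\tilde\bC$ if $\bB=0$, and a function of $\bB^H\bB$ if $\bC$ and $\tilde\bC$ are scalar matrices. Equivalent directions receive equal powers, which symmetry alone does not imply for a nonconvex problem. For i.i.d.\ Rayleigh fading one gets $\bQ_\eps=\bI$, in agreement with Telatar's conjecture.
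\end{remark}

\subsection{Approximation of the outage capacity}

\begin{theorem}\label{th:erg}
Under the conditions of Theorem \ref{th:main}, let $\bQ^\circ\in\cC_1^L$ and put $\Delta_0=\max_{\cC_1^L}I-I(\bQ^\circ)$. Then
\[
C_\eps-R_\eps(\bQ^\circ)+\|\bQ_\eps-\bQ^\circ\|_F^2\le K\Big(\Delta_0+\frac\ell t\Big).
\]
\end{theorem}
\begin{IEEEproof}
Let $\bQ_*$ maximize $I$ on $\cC_1^L$, and set $d=\|\bQ_\eps-\bQ_*\|_F$. By (\ref{eq:erg}),
\[
I(\bQ_\eps)\le I(\bQ_*)-cd^2,\qquad\|\bQ^\circ-\bQ_*\|_F^2\le K\Delta_0 .
\]
By Proposition \ref{prop:grad}, the function $R_\eps-I$ is $K\sqrt{\ell/t}$-Lipschitz on $\cC_1^L$. Therefore
\[
0\le C_\eps-R_\eps(\bQ^\circ)\le\Delta_0-cd^2+K\sqrt{\ell/t}\,\big(d+\sqrt{\Delta_0}\big)\le K\Big(\Delta_0+\frac\ell t\Big)-\frac c2d^2 .
\]
This bounds both the rate loss and $d^2$. The triangle inequality completes the proof.
\end{IEEEproof}

Consider a sequence of channels as in \cite{DHLLN}, satisfying Assumptions \ref{a1} and \ref{a2}, with $t/r$ convergent. Let $\overline\bQ_*$ be the waterfilling matrix that maximizes the large system approximation of $I$. Proposition 3 of \cite{DHLLN} states that $\sup_t\|\overline\bQ_*\|<\infty$ and $\max_{\cC_1}I-I(\overline\bQ_*)=O(1/t)$. Theorem \ref{th:erg} then gives, uniformly over admissible $\eps$,
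\[
R_\eps(\overline\bQ_*)=C_\eps-O(\ell/t).
\]
A single matrix, independent of $\eps$, thus achieves the outage capacity up to $o(1)$ nats whenever $\ell=o(t)$.

\section{Optimization of the input covariance matrix}\label{sec:algo}

By (\ref{eq:second}), the gradient of $R_\eps$ is $\overline\bM(\bQ)=\EE[\bM\mid\cI=R_\eps(\bQ)]$. Let $\mathcal P$ be the Frobenius projection onto $\cC_1^L$. It shifts all the eigenvalues by a common level and clips them to $[0,L]$.

\begin{proposition}\label{prop:algo}
Under the conditions of Theorem \ref{th:main}, assume that $\eps_*\ge e^{-\sqrt t}$. There are $\rho>0$ and $\tau<1$, independent of $t$ and $\eps$, such that the iteration $\bQ_{k+1}=\mathcal P(\bQ_k+\rho\overline\bM(\bQ_k))$ satisfies
\[
\|\bQ_k-\bQ_\eps\|_F\le\tau^k\|\bQ_0-\bQ_\eps\|_F
\]
for every $\bQ_0\in\cC_1^L$.
\end{proposition}
\begin{IEEEproof}
The map $\mathcal P$ is $1$-Lipschitz and ignores multiples of $\bI$, so $\overline\bM$ may be replaced by its traceless part. The Hessian of $R_\eps$ has its spectrum in $[-K,-c]$. With $\rho=1/K$, the iteration is a contraction of ratio $1-c/K$. The optimality condition shows that $\bQ_\eps$ is its fixed point.
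\end{IEEEproof}

This statement assumes that $\overline\bM$ is evaluated exactly. Theorem \ref{th:erg} suggests starting from $\overline\bQ_*$, which solves a deterministic concave problem.

\begin{remark}
The alternating waterfilling iteration proposed in \cite{DHLLN} to compute $\overline\bQ_*$ can cycle. Its convergence was left open there. In the notation of that paper, take a Rayleigh channel with $r=1$, $t=2$, $\tilde\bC=\frac2{17}\mathrm{diag}(16,1)$ and $\sigma^2\le1/561$. With $d=2\delta/17$, one step solves
\[
17\sigma^2d+\frac{16dq_1}{1+16dq_1}+\frac{dq_2}{1+dq_2}=1
\]
and then sets $q_1+q_2=2$ and $q_1-q_2=\min(2,15/(16d))$.

If $0\le q_1-q_2\le1$, the equation forces $16d^2q_1q_2<1$. Hence $d<1/\sqrt{12}<15/32$, and the next iterate is $(2,0)$. From $(2,0)$ one finds $17\sigma^2d(1+32d)=1$, hence $d\ge1$, and the next iterate again has $0\le q_1-q_2\le1$. Started at $\bI$, the iteration therefore oscillates forever. Repeating the diagonal blocks gives the same behavior for every size with $t=2r$.
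\end{remark}

\section{Conclusions}

For large arrays, maximizing the outage rate of a correlated Rician MIMO channel is a convex problem with a unique solution. This holds from outage probabilities close to one down to the large deviation scale $e^{-\Lambda t^2}$. The solution is close to the covariance matrix designed for the ergodic capacity.

The result has three limitations. The threshold $t_0$ is not explicit, although Remark \ref{rem:miso} shows that some threshold is necessary. The constants depend on the SNR and on the conditioning of the correlation, through $\kappa$. Finally, concavity is proved on the sets $\cC_1^L$, which contain the global optimum, and not on all of $\cC_1$.

\appendices

\section{Proofs of Lemmas \ref{lem:der}, \ref{lem:rate} and \ref{lem:typ}}\label{app:pre}

\subsection{Proof of Lemma \ref{lem:der}}

The differential of $\cI$ with respect to $\bH$ is $\bE\mapsto2\Re\,\Tr(\bE^H\bG\bH\bQ)$. Hence $|\nabla\cI|$ is comparable to $\|\bG\bH\bQ\|_F/\sqrt t$. Since $\|\bG\bH\bQ^{1/2}\|\le1/2$, we have
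\[
\|\bG\bH\bQ\|_F\le\sqrt t/2,\qquad\|\bG\bH\bQ\|\le\|\bQ\|^{1/2}/2 .
\]
These inequalities give the upper bound on $|\nabla\cI|$ and the assertion on rank one perturbations.

Let $\lambda_i$ be the eigenvalues of $\bH\bQ\bH^H$, and let $p=\Tr(\bQ\bM)=\sum_i\lambda_i/(1+\lambda_i)$. For $\lambda\ge0$ we have $\log^2(1+\lambda)\le K\lambda^{3/2}/(1+\lambda)$. By the Cauchy--Schwarz inequality,
\[
\cI^2\le Kp\sum_i\lambda_i^{1/2}\le Kp\,\|\bH\|_F\|\bQ^{1/2}\|_F=Kp\sqrt t\,\|\bH\|_F .
\]
On the other hand, $p\le\|\bH\|_F\|\bG\bH\bQ\|_F\le K\sqrt t\,\|\bH\|_F|\nabla\cI|$. As $\|\bH\|_F\le K\sqrt t(1+|x|/t)$, both lower bounds in (i) follow.

Put $\mathbf Y=\bH\bQ^{1/2}$ and $\mathbf Z=\bE\bQ^{1/2}$. The second differential of $\cI$ in the direction $\bE$ is
\[
2\Tr(\bG\mathbf Z\mathbf Z^H)-\|\bG^{1/2}(\mathbf Z\mathbf Y^H+\mathbf Y\mathbf Z^H)\bG^{1/2}\|_F^2 .
\]
Since $\|\bG^{1/2}\mathbf Y\|\le1$, its absolute value is at most $4L\|\bE\|_F^2$. Thus $\|\nabla^2\cI\|\le K/t$. The Frobenius bound follows because the dimension is $2rt$.

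Finally, the differential of $\bM$ is
\[
\bE^H\bG\bH+\bH^H\bG\bE-\bH^H\bG(\bE\bQ\bH^H+\bH\bQ\bE^H)\bG\bH .
\]
Its Frobenius norm is at most $K(1+\|\bH\|)^2\|\bE\|_F$, which bounds $|\nabla\cI'|$.

\subsection{Proof of Lemma \ref{lem:rate}}

At least $t/(2L)$ eigenvalues of $\bQ$ are greater than or equal to $1/2$. Choose $k=\lfloor\min(t/(2L),r/2)\rfloor$ corresponding orthonormal eigenvectors $\bv_j$, and put $\mathbf h_j=\bH\bv_j$. Let $\mathbf P_j$ be the projection onto the orthogonal complement of $\mathbf h_1,\dots,\mathbf h_{j-1}$. Adding the vectors one at a time in the determinant gives
\[
\cI\ge\sum_{j\le k}\log\big(1+|\mathbf P_j\mathbf h_j|^2/2\big).
\]
Given the preceding vectors, $\mathbf h_j$ is Gaussian with covariance at least $\kappa^{-2}t^{-1}\bI$, and $\mathbf P_j$ has rank $n\ge r/2$. For small $\delta$, the conditional probability of $|\mathbf P_j\mathbf h_j|^2\le\delta$ is therefore at most
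\[
(\kappa^2t\delta)^n/n!\le(K\delta)^{r/2}.
\]
If $\cI<\frac k2\log(1+\delta/2)$, at least $k/2$ of these events occur. This has probability at most $2^k(K\delta)^{rk/4}$, which is less than $e^{-\Lambda t^2}$ for a small enough constant $\delta$.

\subsection{Proof of Lemma \ref{lem:typ}}

For unit vectors $\mathbf u$ and $\bv$, the variable $\mathbf u^H\mathbf X\bv$ has variance at most $\kappa^2/t$. A union bound over nets of the two unit spheres gives $\PP(\|\bH\|>K_0)\le e^{-t}$ for some $K_0\ge\kappa$.

In law, $\bH=\bH_0+(\kappa\sqrt t)^{-1}\bW$, where $\bW$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and is independent of $\bH_0$. Each off-diagonal entry of $\bH\bD\bH^H$ contains a term that is bilinear in two rows of $\bW$. This term is orthogonal to the other terms and has second moment $\kappa^{-4}t^{-2}$. Hence $\EE U^2\ge r(r-1)\kappa^{-4}t^{-2}\ge c$.

On the convex set $\{\|\bH\|\le K_0\}$, the function $U$ is $K/\sqrt t$-Lipschitz. Let $\hat U\ge0$ be an extension with the same constant. Then $\EE\hat U^2=\EE U^2+o(1)$ and $\mathrm{Var}\,\hat U\le K/t$, so $\EE\hat U\ge2c_0$ for some $c_0>0$. Gaussian concentration gives $\PP(\hat U<c_0)\le2e^{-ct}$, and the lemma follows. The matrix $\bQ$ plays no role in this argument.

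\section{Proof of Proposition \ref{prop:good} for $\eps<e^{-c_*t}$}\label{app:good}

Assumption \ref{a2} is in force, and $\eps_*=\eps$. The idea is that changing one column of $\bW$ changes $\cI$ by $O(1)$. By Proposition \ref{prop:mean}(ii), this changes the outage probability by a factor of only $e^{O(t)}$.

\subsection{Removing one column}

Fix a unit vector $\bv\in\mathbb C^t$, and write $\bW=\bw\bv^H+\bW_\perp$ with $\bw=\bW\bv$. The standard Gaussian vector $\bw$ is independent of $\bW_\perp$. Let $\cI_0$ be the value of $\cI$ at $\bw=0$. Lemma \ref{lem:der}(ii) gives $|\cI-\cI_0|\le K|\bw|/\sqrt t$.

Since $\PP(|\bw|^2\le2r)\ge1/2$, Proposition \ref{prop:mean}(ii) gives, for $a\ge1$,
\[
\PP(\cI_0<R+Ka)\le2F(\bQ,R+Ka+K)\le e^{Kta}\eps .
\]
Consequently, any event $S$ with $\PP(S\mid\bW_\perp)\le\beta$ satisfies
\begin{equation}\label{eq:col}
\PP\big(\cI<R,\ |\bw|\le a\sqrt t,\ S\big)\le\beta\,e^{Kta}\eps .
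\end{equation}

\subsection{The norm of the channel}

Take $S=\{|\bw|>(a-1)\sqrt t\}$, for which $\beta=2^re^{-(a-1)^2t/2}$ is valid. Sum (\ref{eq:col}) over the integers $a>a_0$. Then sum over $\bv$ in a $1/2$-net of the unit sphere with at most $5^{2t}$ points. For a large enough integer constant $a_0$, we obtain
\begin{equation}\label{eq:norm}
\PP\big(\cI<R,\ \|\bW\|>2a_0\sqrt t\big)\le e^{-t}\eps .
\end{equation}
By Lemma \ref{lem:neg}, the event $\{\|\bH\|>K_2\}$ is negligible for $K_2$ large enough.

\subsection{The lower bound on $U$}

Put $\hat\bH=\bC^{-1/2}\bB\tilde\bC^{-1/2}+\bW/\sqrt t$ and $\hat\bD=\tilde\bC^{1/2}\bD\tilde\bC^{1/2}$. Then $U\ge\kappa^{-1}\|\hat\bH\hat\bD\hat\bH^H\|_F$.

Choose for $\bv$ an eigenvector of $\hat\bD$ whose eigenvalue $\mu$ has maximal modulus, so that $|\mu|\ge1/(\kappa\sqrt t)$. With $\mathbf y=\hat\bH\bv$,
\[
\hat\bH\hat\bD\hat\bH^H=\mu(\mathbf y\mathbf y^H-\mathbf N),
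\]
where $\mathbf N$ depends only on $\bW_\perp$. Let $S=\{\|\mathbf y\mathbf y^H-\mathbf N\|_F\le\delta\}$, and fix $\bW_\perp$.

Suppose that two vectors $\mathbf y$ and $\mathbf y_0$ both satisfy this inequality. Projecting $\mathbf y\mathbf y^H-\mathbf y_0\mathbf y_0^H$ onto a hyperplane orthogonal to $\mathbf y_0$ shows that the projection of $\mathbf y$ has squared norm at most $2\delta$. As $\mathbf y$ is Gaussian with covariance $\bI/t$,
\[
\PP(S\mid\bW_\perp)\le\frac{(2t\delta)^{r-1}}{(r-1)!}\le(K\delta)^{r-1}.
\]
Apply (\ref{eq:col}) with $a=2a_0$ and a small enough constant $\delta$, and add (\ref{eq:norm}). This yields
\[
\PP\big(\cI<R,\ U<\delta\kappa^{-2}/\sqrt t\big)\le2e^{-t}\eps .
\]
Lemma \ref{lem:neg} completes the proof.

\end{document}
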